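\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\one}{\mathbf 1}

\title[Convergence of measures: a short proof]{Convergence of measures in forcing extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Sobota and Zdomskyy: ground model $\sigma$-complete Boolean algebras retain the Vitali--Hahn--Saks property after any proper forcing which has the Laver property and keeps the ground model reals non-meager. The proof uses no names or conditions, and a single argument covers the Nikodym and Grothendieck properties. It also applies to algebras with Seever's property (I), and to forcings which keep the ground model reals non-null instead of having the Laver property.
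\end{abstract}

\maketitle

\section{Introduction}

For measures on a $\sigma$-complete Boolean algebra, three kinds of sequential convergence coincide. Pointwise convergence implies weak* convergence by a theorem of Nikodym \cite{Nik33}, and weak* convergence implies weak convergence by a theorem of Grothendieck \cite{Gro53}. For a general Boolean algebra these implications are called \textit{the Nikodym property} and \textit{the Grothendieck property}, and their conjunction is \textit{the Vitali--Hahn--Saks property}.

An algebra which is $\sigma$-complete in the ground model $V$ usually ceases to be so in a generic extension $V[G]$, but it may keep these properties. For side-by-side Sacks extensions this was shown by Brech \cite{Bre06} in the case of the Grothendieck property, and by Sobota and Zdomskyy \cite{SZ17} in the case of the Nikodym property. Sobota and Zdomskyy \cite[Theorem 5.3]{SZ19} then extended both results to all proper forcings which have the Laver property and preserve the ground model reals non-meager, such as the Miller and Silver forcings. Some restriction on the forcing is needed, as a Cohen, random or unsplit real destroys both properties of every infinite ground model algebra \cite{SZ24}.

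Our aim is to prove the theorem of \cite{SZ19} in a simpler way (Theorem \ref{theorem:main}). The original proof, which is the only one known to us, constructs two trees of forcing conditions, one for each property. They are built by recursions with seven and eight requirements, which provide in advance all the estimates for two gliding hump arguments. That proof also needs Nikodym concentration points, an elementary submodel and an uncountable almost disjoint family.

None of these appears below. A failure of the Vitali--Hahn--Saks property gives measures $\mu_n$ which converge pointwise to $0$ but are large on pairwise disjoint elements $B_n$. We transfer this largeness to a \emph{ground model} antichain $\la C_t\colon t\in\w^{<\w}\ra$, so that it occurs at a dense set of nodes $t$. At this stage we do not control the value of a measure on the other members of the antichain. The indexing by $\w^{<\w}$ makes such control unnecessary: a category argument, applied to the suprema of the $C_t$ along ground model branches, shows at once that no such antichain exists.

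Two ideas are taken from \cite{SZ19}: non-meagerness yields a ground model sequence of finite antichains which is correct infinitely often, and the Laver property selects a small element from each of them. The category argument in Section \ref{section:trees} is modelled on Saks's proof \cite{Sak33} of the classical Vitali--Hahn--Saks theorem. It uses a device familiar from proofs of Phillips's lemma (see \cite[Chapter VII]{Die84}), namely that one of infinitely many disjoint suprema has small variation. Apart from elementary facts, we quote only the Dieudonn\'e--Grothendieck criterion, which is used in \cite{SZ19} as well, and the covering of countable sets in proper extensions.

Section \ref{section:measures} contains the classical reduction to an antichain, and Section \ref{section:trees} deals with antichains indexed by $\w^{<\w}$. Two lemmas on generic extensions are proved in Section \ref{section:aux}, and the theorem in Section \ref{section:main}. In Section \ref{section:consequences} we observe that its hypotheses can be relaxed.

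\section{Measures on Boolean algebras}\label{section:measures}

An \textit{antichain} in a Boolean algebra $\A$ is a set, or an indexed family, of pairwise disjoint elements; the zero element is allowed. By a \textit{measure} on $\A$ we mean a finitely additive function $\mu\colon\A\to\IC$ of finite variation. The variation $|\mu|$ is a non-negative measure, $\|\mu\|=|\mu|(\one)$, and
\begin{equation}\label{eq:variation}
|\mu(A)|\le|\mu|(A)\le4\sup_{B\le A}|\mu(B)|\qquad\text{for all }A\in\A.
\end{equation}
Let $K_\A$ be the Stone space of $\A$. We identify elements of $\A$ with clopen subsets of $K_\A$, and measures on $\A$ with their regular Borel extensions, that is, with elements of $C(K_\A)^*$.

\begin{definition}
A sequence $\la\mu_n\colon n\in\w\ra$ of measures on $\A$ is \textit{pointwise convergent} if $\lim_n\mu_n(A)$ exists for each $A\in\A$, and \textit{pointwise null} if all these limits are $0$. The algebra $\A$ has \textit{the Vitali--Hahn--Saks property} if all its pointwise convergent sequences of measures converge in the weak topology of $C(K_\A)^*$.
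\end{definition}

We use the following classical criterion; see \cite[Theorem VII.14]{Die84}.

\begin{theorem}[Dieudonn\'e--Grothendieck]\label{theorem:DG}
Let $K$ be a compact Hausdorff space. A bounded set $\mathcal M\subset C(K)^*$ is relatively weakly compact if and only if $\lim_j\sup_{\mu\in\mathcal M}|\mu(U_j)|=0$ for every sequence $\la U_j\colon j\in\w\ra$ of pairwise disjoint open subsets of $K$.
\end{theorem}

The next lemma is standard and does not involve forcing. Its constants are chosen only to keep later estimates integral.

\begin{lemma}\label{lemma:witness}
If a Boolean algebra $\A$ does not have the Vitali--Hahn--Saks property, then there are a pointwise null sequence $\la\mu_n\colon n\in\w\ra$ of measures on $\A$ and an antichain $\la B_n\colon n\in\w\ra$ in $\A$ such that
\[|\mu_n(B_n)|>7\quad\text{and}\quad|\mu_n|(B_n)\le29\qquad\text{for all }n\in\w.\]
\end{lemma}

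\begin{proof}
It suffices to find a pointwise null sequence and an antichain with $\inf_n|\mu_n(B_n)|>0$. Indeed, multiplying the measures by a bounded sequence of scalars we then get $|\mu_n|(B_n)=29$, and by \eqref{eq:variation} we can shrink $B_n$ so that $|\mu_n(B_n)|>7$. Let $\la\nu_n\colon n\in\w\ra$ converge pointwise but not weakly.

Suppose first that $\sup_n\|\nu_n\|<\infty$. The pointwise limit is then a measure. After subtracting it, the sequence is pointwise null and bounded, hence weak* null. It is not weakly null, so its range is not relatively weakly compact. Theorem \ref{theorem:DG} gives $\varepsilon>0$, pairwise disjoint open sets $U_j$ and indices $n_j$ with $|\nu_{n_j}(U_j)|>\varepsilon$ for all $j\in\w$. Each $\nu_n$ has finite variation, so $n_j\to\infty$. Put $\mu_j=\nu_{n_j}$ and use regularity to find a clopen $B_j\subset U_j$ with $|\mu_j(B_j)|>\varepsilon$.

Suppose now that $\sup_n\|\nu_n\|=\infty$. Call $A\in\A$ \textit{large} if $\sup_n|\nu_n|(A)=\infty$, so that $A_0=\one$ is large. Given a large $A_j$, use \eqref{eq:variation} to find $n_j$ and $B\le A_j$ with
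\[|\nu_{n_j}(B)|>\sup_n|\nu_n(A_j)|+j+1.\]
The values of $\nu_{n_j}$ at $B$ and at $A_j\setminus B$ both exceed $j+1$ in modulus. At least one of these two elements is large; call it $A_{j+1}$ and call the other $B_j$. The $B_j$ form an antichain, the sequence of measures $\mu_j=\nu_{n_j}/(j+1)$ is pointwise null, and $|\mu_j(B_j)|>1$.
\end{proof}

\section{Antichains indexed by a tree}\label{section:trees}

From now on $\IP\in V$ is a notion of forcing and $G$ is a $\IP$-generic filter over $V$. A Boolean algebra $\A\in V$ has the same elements and finite operations in $V[G]$. Infinite suprema are always computed in $V$, while variations of measures are computed in $V[G]$.

The following proposition is our only use of $\sigma$-completeness.

\begin{proposition}\label{prop:tree}
Assume that $\w^\w\cap V$ is non-meager in $V[G]$. Let $\A$ be a $\sigma$-complete Boolean algebra in $V$, let $\la C_t\colon t\in\w^{<\w}\ra\in V$ be an antichain in $\A$, and let $\la\mu_n\colon n\in\w\ra\in V[G]$ be a pointwise null sequence of measures on $\A$. Then there are $s\in\w^{<\w}$ and $m\in\w$ such that
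\[|\mu_n(C_t)|\le4\qquad\text{for all }t\supsetneq s\text{ and }n\ge m.\]
\end{proposition}

\begin{proof}
In $V$, for $t\in\w^{<\w}$ and $x\in\w^{<\w}\cup\w^\w$ put
\[D_t=\bigvee_{u\supseteq t}C_u\qquad\text{and}\qquad E_x=\bigvee_{u\subseteq x}C_u,\]
where $u$ ranges over $\w^{<\w}$. For each $t$ the elements $D_{t\cat i}$, $i\in\w$, are suprema of disjoint parts of an antichain, so they are pairwise disjoint. Moreover,
\begin{equation}\label{eq:between}
E_t\le E_x\le E_t\vee D_{t\cat i}\qquad\text{whenever }t\cat i\subset x\in\w^\w\cap V.
\end{equation}

In $V[G]$, the sets
\[F_m=\big\{x\in\w^\w\cap V\colon\ |\mu_n(E_x)|\le1\text{ for all }n\ge m\big\},\qquad m\in\w,\]
cover $\w^\w\cap V$, so one of them is somewhere dense. Fix $m$ and $s$ such that every finite $t\supseteq s$ is an initial segment of an element of $F_m$.

Let $t\supseteq s$ and $n\ge m$. Since $|\mu_n|$ is finite, there is $i\in\w$ with $|\mu_n|(D_{t\cat i})\le1$. Take $x\in F_m$ extending $t\cat i$. By \eqref{eq:between},
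\[|\mu_n(E_t)|\le|\mu_n(E_x)|+|\mu_n|(D_{t\cat i})\le2.\]
If $t\supsetneq s$, then this bound also holds for the immediate predecessor $t^-$ of $t$. Hence $|\mu_n(C_t)|=|\mu_n(E_t)-\mu_n(E_{t^-})|\le4$.
\end{proof}

\section{Auxiliary set-theoretic results}\label{section:aux}

Of properness we need only the following consequence \cite[Lemma 31.4]{Jec03}: if $\IP$ is proper and $X\in V$, then each countable subset of $X$ in $V[G]$ is contained in a subset of $X$ which belongs to $V$ and is countable there. Each of the other two hypotheses gives one lemma.

\begin{definition}
The forcing $\IP$ \textit{preserves the ground model reals non-meager} if it forces that $\IR\cap V$ is non-meager in $\IR$.
\end{definition}

Continued fractions identify $\w^\w$ with the irrationals, and ground model points with ground model points. Thus such a forcing leaves $\w^\w\cap V$ non-meager in $\w^\w$.

\begin{lemma}\label{lemma:category}
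Let $\IP$ preserve the ground model reals non-meager, and let $\la X_k\colon k\in\w\ra\in V$ be a sequence of non-empty discrete spaces which are countable in $V$. Then, in $V[G]$, any countably many dense open subsets of $\prod_kX_k$ have a common point which belongs to $V$.
\end{lemma}

\begin{proof}
Fix in $V$ a sequence of surjections $\w\to X_k$. In $V[G]$ their product $\pi\colon\w^\w\to\prod_kX_k$ is continuous and open, so the preimages of the given sets are dense and open. These preimages have a common point $x\in\w^\w\cap V$, and $\pi(x)\in V$.
\end{proof}

\begin{definition}
The forcing $\IP$ has \textit{the Laver property} if it forces the following: whenever $g\in\w^\w$ is bounded by a function from $V$, there is a sequence $\la S_k\colon k\in\w\ra\in V$ with $|S_k|\le k+1$ and $g(k)\in S_k$ for all $k$.
\end{definition}

The counting argument below comes from the proof of \cite[Theorem 5.3]{SZ19}.

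\begin{lemma}\label{lemma:selector}
Let $\IP$ have the Laver property. Let $\lambda\in V[G]$ be a non-negative measure on a Boolean algebra $\A\in V$, and let $M>\|\lambda\|$ be an integer. If $\la P_k\colon k\in\w\ra\in V$ is a sequence of antichains in $\A$ with $|P_k|=M\cdot4^k$, then there is $\la A_k\colon k\in\w\ra\in V$ such that $A_k\in P_k$ and $\lambda(A_k)<2^{-k}$ for all $k$.
\end{lemma}

\begin{proof}
The set $b_k=\{A\in P_k\colon\lambda(A)\ge2^{-k}\}$ belongs to the finite family $\F_k=\{b\subset P_k\colon|b|<M\cdot2^k\}$. Enumerate these families in $V$. The Laver property gives $\la S_k\colon k\in\w\ra\in V$ with $b_k\in S_k\subset\F_k$ and $|S_k|\le k+1$. Then $|\bigcup S_k|<(k+1)M\cdot2^k\le|P_k|$, so in $V$ we can choose $A_k\in P_k\setminus\bigcup S_k$ for all $k$.
\end{proof}

\section{Main result}\label{section:main}

\begin{theorem}[Sobota--Zdomskyy]\label{theorem:main}
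Suppose that $\IP\in V$ is proper, has the Laver property and preserves the ground model reals non-meager, and let $G$ be $\IP$-generic over $V$. Then every Boolean algebra $\A\in V$ which is $\sigma$-complete in $V$ has the Vitali--Hahn--Saks property in $V[G]$.
\end{theorem}

\begin{proof}
Fix in $V$ a one-to-one enumeration $\la t_k\colon k\in\w\ra$ of $\w^{<\w}$. Arguing in $V[G]$, suppose that $\A$ fails to have the property, and take $\la\mu_n\colon n\in\w\ra$ and $\la B_n\colon n\in\w\ra$ from Lemma \ref{lemma:witness}. The $B_n$ are non-zero and pairwise disjoint, hence distinct.

The non-negative measures $\lambda_n(A)=|\mu_n|(A\wedge B_n)$ have norm at most $29$. Their sequence therefore has a weak* cluster point $\lambda$, which is a non-negative measure with $\|\lambda\|<30$. For every finite $\F\subset\A$ the set
\[N(\F)=\Big\{n\in\w\colon\ \lambda_n\big(\textstyle\bigvee\C\big)<\lambda\big(\textstyle\bigvee\C\big)+1\text{ for all }\C\subseteq\F\Big\}\]
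is infinite, as its finitely many inequalities define a weak* neighborhood of $\lambda$ among the non-negative measures.

By properness, all the $B_n$ lie in a set $\B\subset\A$ which belongs to $V$ and is countable there. In $V$, let $X_k$ be the countable set of all antichains $P\subset\B$ of size $30\cdot4^k$. Finite subsets of $\B$ belong to $V$, so any $30\cdot4^k$ of the $B_n$ form an element of $X_k$. For $s\in\w^{<\w}$ and $m\in\w$ let $O_{s,m}$ consist of those $\la P_j\colon j\in\w\ra\in\prod_jX_j$ for which there is $k$ with
\begin{equation}\label{eq:good}
t_k\supsetneq s\quad\text{and}\quad P_k\subset\big\{B_n\colon\ n\ge m,\ n\in N(P_0\cup\dots\cup P_{k-1})\big\}.
\end{equation}
This set is open, because \eqref{eq:good} involves only $P_0,\dots,P_k$. It is also dense: a finite sequence can be extended to some $\la P_0,\dots,P_{k-1}\ra$ with $t_k\supsetneq s$, and then $P_k$ can be chosen inside the infinite set in \eqref{eq:good}. By Lemma \ref{lemma:category}, some $\la P_k\colon k\in\w\ra\in V$ lies in all the sets $O_{s,m}$.

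Lemma \ref{lemma:selector} gives $\la A_k\colon k\in\w\ra\in V$ with $A_k\in P_k$ and $\lambda(A_k)<2^{-k}$. Put
\[U_k=\bigvee_{j<k}A_j\qquad\text{and}\qquad C_{t_k}=A_k\setminus U_k.\]
Then $\lambda(U_k)<2$ for all $k$, and $\la C_t\colon t\in\w^{<\w}\ra$ is an antichain which belongs to $V$. Let $s$ and $m$ be given for it by Proposition \ref{prop:tree}, and let $k$ satisfy \eqref{eq:good} for these $s$ and $m$. Then $t_k\supsetneq s$, and $A_k=B_n$ for some $n\ge m$ such that $\lambda_n(U_k)<\lambda(U_k)+1<3$. Consequently,
\[|\mu_n(C_{t_k})|=|\mu_n(B_n\setminus U_k)|\ge|\mu_n(B_n)|-\lambda_n(U_k)>7-3=4,\]
contrary to the choice of $s$ and $m$.
\end{proof}

\section{Consequences of the proof}\label{section:consequences}

Completeness and the Laver property were each used once, so they are easy to replace. Following Seever \cite{See68}, a Boolean algebra has \textit{property (I)} if, whenever sequences $\la A_j\colon j\in\w\ra$ and $\la A'_l\colon l\in\w\ra$ in it satisfy $A_j\le A'_l$ for all $j,l$, some element $E$ satisfies $A_j\le E\le A'_l$ for all $j,l$. Sobota and Zdomskyy \cite[Question 5.6]{SZ19} asked which completeness or interpolation properties can stand in for $\sigma$-completeness in their theorem. Property (I) is one of them. (For preservation results on renormings under this assumption, see \cite{MSZ26}.)

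\begin{theorem}
Let $\IP\in V$ be proper and preserve the ground model reals non-meager. Assume that $\IP$ has the Laver property or that $\IR\cap V$ is not Lebesgue null in $V[G]$. Then every Boolean algebra with property (I) in $V$ has the Vitali--Hahn--Saks property in $V[G]$.
\end{theorem}

\begin{proof}
We check that Proposition \ref{prop:tree} and Lemma \ref{lemma:selector} remain true.

The proof of Proposition \ref{prop:tree} needs only the disjointness of the $D_{t\cat i}$, $i\in\w$, and \eqref{eq:between}. In $V$, use (I) to find for each $t$ an element $D'_t$ which is above all $C_u$ with $u\supseteq t$ and disjoint from all other $C_u$. Put $D_{t\cat i}=D'_{t\cat i}\setminus\bigvee_{j<i}D'_{t\cat j}$, and define $E_t$ for finite $t$ as before. For $x\in\w^\w$ we have $E_{x\uhr j}\le E_{x\uhr l}\vee D_{x\uhr(l+1)}$ for all $j,l$. So (I) gives an element $E_x$ satisfying \eqref{eq:between}.

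For Lemma \ref{lemma:selector}, assume that $\IR\cap V$ is not null, and give $\prod_kP_k$ the product of the uniform probability measures. Expansion in the mixed radix $\la|P_k|\colon k\in\w\ra$ gives a measure-preserving map $[0,1)\to\prod_kP_k$ which sends ground model points to ground model points. Hence $V\cap\prod_kP_k$ is not null. The sets $b_k$ from the proof of the lemma satisfy $|b_k|/|P_k|<2^{-k}$. By the Borel--Cantelli lemma, some $\la A_k\colon k\in\w\ra\in V\cap\prod_kP_k$ has $A_k\notin b_k$ for all but finitely many $k$. Changing finitely many terms, we obtain this for all $k$.
\end{proof}

\end{document}
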